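\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title[Electromagnetic cloaking via a simple pole]{Electromagnetic cloaking without a lossy layer: a short proof via a simple pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

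\begin{abstract}
Nguyen and Tran proved that the regularized transformation cloak for the time harmonic Maxwell equations works without a lossy layer, even at resonance, where the field in the cloaked region may blow up. We give a short proof of their three theorems, with the same hypotheses and the same rates. After rescaling, the solution operator is a meromorphic function of the regularization parameter. An energy identity at {\it imaginary} values of this parameter shows that the origin is at worst a {\it simple pole}. The visibility estimates, the interior limit, and the blow-up are then read from the Laurent expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cloaks of Pendry, Schurig, and Smith \cite{PSS} and of Leonhardt \cite{Leo} come from a change of variables that opens a hole at a point, a device which appeared earlier in the work of Greenleaf, Lassas, and Uhlmann \cite{GLU} on the Calder\'on problem. The resulting materials are singular. Kohn, Shen, Vogelius, and Weinstein \cite{KSVW} removed the singularity by expanding a ball of small radius $\rho$ instead. One then asks how visible the device is as $\rho\to0$, and what happens to the field inside it.

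For Maxwell's equations, the singular cloak was analysed in \cite{GKLU,Weder}. Regularized cloaks were treated by separation of variables in \cite{LiuZhou,LassasZhou}, with a lossy layer in \cite{BLZ}, and with enhancing layers in \cite{AKLLY}. Building on the acoustic study \cite{Ng}, Nguyen and Tran \cite{NT} settled the case of a general object and no lossy layer. They found the following.
\begin{enumerate}
\item[i)] A source outside the device detects it at order at most $\rho^3$, with or without resonance.
\item[ii)] A source in the cloaked region which is orthogonal to the resonant modes is visible at order at most $\rho^2$, and the interior field converges. At resonance, its limit is selected by a non-local system.
\item[iii)] Any other source in the cloaked region is visible at order at most $\rho$, while the interior field grows at least like $1/\rho$.
\end{enumerate}
To our knowledge, theirs is the only proof so far; see also the survey \cite{NV}. It splits the field by means of a perfectly conducting inclusion and studies exterior problems at low frequency. It then develops a Fredholm theory for the limiting interior problem, and obtains a separate stability estimate in each of the three regimes by compactness and contradiction.

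In this paper we derive i)--iii) from one fact: as a function of the complex variable $k=\omega\rho$, where $\omega$ is the frequency, the rescaled solution operator has at worst a simple pole at $0$. We need no exterior boundary value problem, no estimate of traces, and no compactness theorem for $H(\curl)$. The solvability of the limiting systems, including the non-local one, comes from equating coefficients in a Laurent series. No lemma of \cite{NT} is used. Besides elementary facts on Sobolev spaces and Maxwell's equations, we quote only the analytic Fredholm theorem and the uniqueness theorem for radiating solutions, which is already needed to pose the problem.

The tools have a history. Volume integral equations for Maxwell's system are classical, see \cite{CK,CDS}, and Lemma~\ref{lem-gap} below is a form of the spectral gap of the magnetization operator \cite{FP}. Closest to our set-up is the work of Ammari, Li, and Zou \cite{ALZ}, who combine such an equation with the Helmholtz decomposition and analytic Fredholm theory to study small non-magnetic particles of high index. A Lippmann--Schwinger equation was applied to acoustic cloaking in \cite{CHV}. Kohn and Venkatraman \cite{KV} exploited analytic dependence on a vanishing permittivity in two dimensions. Bounding the order of a pole through the imaginary part of an energy identity is a familiar device of spectral theory. From \cite{NT} we keep the rescaling and two ideas: a small first moment gains a power of $\rho$, and the non-local system has at most one solution because the exterior energy of a difference vanishes. What we add is a formulation that stays Fredholm at $\rho=0$, and the deduction of all three theorems from its pole.

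\section{Statement of the main results}

We work in the setting of \cite{NT}. Write $B_r$ for the open ball of $\R^3$ with center $0$ and radius $r$, and $\nu$ for the outward unit normal on $\partial B_1$. The object in $B_1$ is described by real symmetric matrices $\eps,\mu$ with
\[
\Lambda^{-1}I\le\eps,\mu\le\Lambda I\quad\mbox{a.e. in }B_1
\]
for some $\Lambda\ge1$. They are piecewise $C^1$; this is used only through the uniqueness statement in Lemma~\ref{lem-unique}. For $0<\rho<1/2$, let
\[
F_\rho(x)=\begin{cases}
x/\rho&\mbox{in }B_\rho,\\[2pt]
\dfrac{2-2\rho+|x|}{2-\rho}\,\dfrac{x}{|x|}&\mbox{in }B_2\setminus B_\rho,\\[6pt]
x&\mbox{in }\R^3\setminus B_2.
\end{cases}
\]
A bi-Lipschitz map $T$ acts on matrices and on vector fields by
\[
T_*a=\frac{DT\,a\,DT^{\top}}{|\det DT|}\circ T^{-1},\qquad T*E=(DT^{-\top}E)\circ T^{-1}.
\]
The medium $(\eps_c,\mu_c)$ equals $(\eps,\mu)$ in $B_1$ and $({F_\rho}_*I,{F_\rho}_*I)$ outside $B_1$. In particular it is $(I,I)$ outside $B_2$.

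Fix $\omega>0$, $R_0>2$, and a current $J\in[L^2(\R^3)]^3$. Let $J_{\inte}$ and $J_{\ext}$ be its parts in $B_1$ and outside $B_1$, and assume throughout that
\[
\operatorname{supp}J_{\ext}\subset\subset B_{R_0}\setminus B_2 .
\]
Let $(E_c,H_c)$ and $(E,H)$ be the radiating solutions in $[H_{\loc}(\curl,\R^3)]^2$ of
\[
\begin{cases}\nabla\times E_c=i\omega\mu_cH_c,\\ \nabla\times H_c=-i\omega\eps_cE_c+J,\end{cases}
\qquad\mbox{and}\qquad
\begin{cases}\nabla\times E=i\omega H,\\ \nabla\times H=-i\omega E+J_{\ext}.\end{cases}
\]
Radiating refers to the Silver--M\"uller condition $H\times x-|x|E=O(1/|x|)$ at infinity. We abbreviate
\[
U_c=(E_c,H_c),\qquad U=(E,H),\qquad\cU_\rho=(F_\rho^{-1}*E_c,\,F_\rho^{-1}*H_c).
\]
Thus $\cU_\rho=U_c$ outside $B_2$.

\begin{definition}\label{def-N}
The space $\cN$ consists of the pairs $(\bE,\bH)\in[H(\curl,B_1)]^2$ such that
\[
\nabla\times\bE=i\omega\mu\bH,\quad\nabla\times\bH=-i\omega\eps\bE\ \mbox{ in }B_1,\qquad
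\nabla\times\bE\cdot\nu=\nabla\times\bH\cdot\nu=0\ \mbox{ on }\partial B_1.
\]
The system is resonant if $\cN\ne\{0\}$, and non-resonant otherwise. The current $J_{\inte}$ is compatible if
\[
\int_{B_1}J_{\inte}\cdot\bar\bE\,dx=0\quad\mbox{for all }(\bE,\bH)\in\cN.
\]
\end{definition}

We write $\cN^\perp$ for the orthogonal complement of $\cN$ in $[L^2(B_1)]^6$. The interior limit is described next.

\begin{definition}\label{def-Cl}
Let $J_{\inte}$ be compatible. Then $Cl(0,J_{\inte})$ is the restriction to $B_1$ of the field $(E_0,H_0)$ which solves
\begin{equation}\label{sys-0}
\nabla\times E_0=i\omega\mu H_0,\qquad\nabla\times H_0=-i\omega\eps E_0+J_{\inte}\quad\mbox{in }B_1
\end{equation}
and satisfies the following conditions.
\begin{enumerate}
\item[a)] In the non-resonant case, $(E_0,H_0)\in[H(\curl,B_1)]^2$ and $\nabla\times E_0\cdot\nu=\nabla\times H_0\cdot\nu=0$ on $\partial B_1$.
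\item[b)] In the resonant case, $E_0,H_0\in H_{\loc}(\curl,\R^3)$ are curl free and divergence free in $\R^3\setminus\bar B_1$ and are $O(|x|^{-2})$ at infinity, and there is $(E^\perp,H^\perp)\in\cN^\perp$ with
\[
\begin{cases}
\nabla\times E^\perp=i\omega\mu H^\perp,\quad\nabla\times H^\perp=-i\omega\eps E^\perp&\mbox{in }B_1,\\
\eps E^\perp\cdot\nu=E_0\cdot\nu|_{\ext},\quad\mu H^\perp\cdot\nu=H_0\cdot\nu|_{\ext}&\mbox{on }\partial B_1.
\end{cases}
\]
\end{enumerate}
\end{definition}

Lemma~\ref{lem-limit} shows that each of these problems has exactly one solution. The three results below are Theorems 2.1--2.3 of \cite{NT}. In them, $K\subset\subset\R^3\setminus\bar B_1$ and $\rho\in(0,1/2)$ are arbitrary, and $C$ depends only on $R_0,\omega,K,\eps,\mu$.

\begin{theorem}\label{thm1}
If the system is non-resonant, then
\begin{equation}\label{est-1}
\|\cU_\rho-U\|_{H(\curl,K)}\le C\big(\rho^3\|J_{\ext}\|_{L^2}+\rho^2\|J_{\inte}\|_{L^2}\big)
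\end{equation}
and
\begin{equation}\label{conv}
\lim_{\rho\to0}(E_c,H_c)=Cl(0,J_{\inte})\quad\mbox{in }[H(\curl,B_1)]^2.
\end{equation}
\end{theorem}

At resonance there are two possibilities.

\begin{theorem}\label{thm2}
If the system is resonant and $J_{\inte}$ is compatible, then \eqref{est-1} and \eqref{conv} still hold.
\end{theorem}

\begin{theorem}\label{thm3}
If the system is resonant and $J_{\inte}$ is not compatible, then
\begin{equation}\label{est-3}
\|\cU_\rho-U\|_{H(\curl,K)}\le C\big(\rho^3\|J_{\ext}\|_{L^2}+\rho\|J_{\inte}\|_{L^2}\big)
\end{equation}
and
\begin{equation}\label{blow}
\liminf_{\rho\to0}\rho\,\|(E_c,H_c)\|_{L^2(B_1)}>0.
\end{equation}
\end{theorem}

\begin{remark}\rm
The proof gives a little more. The convergence in \eqref{conv} has rate $O(\rho)$, and in Theorem~\ref{thm3} the field $\rho(E_c,H_c)$ converges in $[H(\curl,B_1)]^2$ to a non-zero element of $\cN$. Examples showing that the exponents cannot be improved are given in \cite[Section 5]{NT}.
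\end{remark}

Here is the idea. The rescaled scattered field $\rho(\cU_\rho-U)(\rho\,\cdot)$ solves a Maxwell system in which $\rho$ enters the coefficients only through the exterior wave number $k=\omega\rho$. The free resolvent is singular at $k=0$, but its singular part is just $-k^{-1}$ times the projection onto gradients. Taking this gradient as a separate unknown gives an analytic Fredholm equation near $k=0$. For imaginary $k$ the exterior medium absorbs energy, and this limits the order of the pole.

Section~\ref{sec-pre} fixes notation and collects facts about the whole space. Section~\ref{sec-proof} analyses the pole and deduces the theorems.

\section{Preliminaries}\label{sec-pre}

From now on $B=B_1$, $B^c=\R^3\setminus\bar B$, and $\chi$ is the characteristic function of $B$. Fields take values in $\C^3\times\C^3$, and $\nabla$, $\dive$, and normal traces act on the two components separately. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R^3)$, and $\|\cdot\|_D$ for the norm of $L^2(D)$. The space $X=[L^2(B)]^6$ is identified with the fields in $L^2(\R^3)$ that vanish outside $B$. Set
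\[
M(E,H)=(i\nabla\times H,\,-i\nabla\times E),\qquad
A=\begin{cases}\operatorname{diag}(\eps,\mu)&\mbox{in }B,\\ 0&\mbox{in }B^c,\end{cases}
\qquad Q_k=\omega A-k\chi .
\]
The operator $M$ is formally symmetric, and
\begin{equation}\label{M2}
\dive M=0,\qquad M\nabla=0,\qquad M^2=-\Delta+\nabla\dive .
\end{equation}
In this notation,
\begin{equation}\label{N}
\cN=\big\{V\in X:\ MV=\omega AV\mbox{ in }B,\ \ \dive(AV)=0\mbox{ in }\R^3\big\}.
\end{equation}
This is a closed subspace of $X$; let $P$ be the orthogonal projection onto it. With $f=(iJ_{\inte},0)\in X$, compatibility means $Pf=0$.

Everything will be reduced to the equation
\begin{equation}\label{main}
Mv=\omega Av+k(1-\chi)v+g\quad\mbox{in }\R^3,\qquad g\in X,
\end{equation}
that is, $(M-k)v=Q_kv+g$. For $k>0$ this is Maxwell's system at frequency $k$, with coefficients $(\omega/k)(\eps,\mu)$ in $B$ and $(I,I)$ outside. The first result we quote is the uniqueness theorem of Ball, Capdeboscq, and Tsering-Xiao \cite{BCT}, which rests on Rellich's lemma and on unique continuation \cite{NW}. It covers real, symmetric, uniformly elliptic coefficients that equal $I$ outside a bounded set and are Lipschitz on each of finitely many subdomains with continuous boundary. For \eqref{main} it reads as follows.

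\begin{lemma}\label{lem-unique}
If $k>0$ and $g=0$, the only radiating solution of \eqref{main} in $[H_{\loc}(\curl,\R^3)]^2$ is $0$. In particular, if $v\in L^2_{\loc}$ satisfies $Mv=\omega Av$ in $\R^3$ and $v=0$ in $B^c$, then $v=0$.
\end{lemma}

The second is the analytic Fredholm theorem \cite[Theorem VI.14]{RS}.

\begin{lemma}\label{lem-AF}
Let $k\mapsto T_k$ be a holomorphic family of compact operators on a Hilbert space, defined in a connected open subset of $\C$. If $I-T_k$ is injective for one $k$, then $(I-T_k)^{-1}$ is meromorphic in this set, and it is holomorphic near every $k$ for which $I-T_k$ is injective.
\end{lemma}

We now recall the free resolvent. Let $G_k(x)=e^{ik|x|}/(4\pi|x|)$. For $k\in\C\setminus\{0\}$ and $p\in L^2(\R^3)$ with compact support, put
\[
R_kp=\big(M+k+k^{-1}\nabla\dive\big)(G_k*p)\in L^2_{\loc}(\R^3).
\]
By \eqref{M2}, $(M-k)R_kp=(-\Delta-k^2)(G_k*p)=p$. Off the support of $p$ we have $R_kp=\Gamma_k*p$, where the matrix $\Gamma_k$ is smooth away from $0$ and its columns are the fields of electric and magnetic dipoles. Hence $R_kp$ is radiating if $k>0$, see \cite[Chapter 6]{CK}, and it decays exponentially if $\operatorname{Im}k>0$. From $G_{\omega\rho}(x)=\rho\,G_\omega(\rho x)$ we get
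\begin{equation}\label{scale}
\Gamma_{\omega\rho}(x)=\rho^2\,\Gamma_\omega(\rho x).
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\R^3)$ onto the closure of the gradients of $H^1(\R^3)$ functions. For $p\in X$ one has $\Pi p=-\nabla\dive(G_0*p)$.

\begin{lemma}\label{lem-split}
On $X$ we have $R_k=-k^{-1}\Pi+K_k$, where $K_k:X\to L^2(B_R)$ is compact and entire in $k$ for every $R$. For $p\in X$, both $\Pi p$ and $K_0p$ are $O(|x|^{-2})$ at infinity.
\end{lemma}

\begin{proof}
Since $k^{-1}(G_k-G_0)=\frac{i}{4\pi}\int_0^1e^{ikt|x|}\,dt$, the operator $K_k=R_k+k^{-1}\Pi$ is convolution with
\[
(M+k)(G_kI)+\frac{i}{4\pi}\int_0^1\nabla\dive\big(e^{ikt|x|}I\big)\,dt .
\]
This kernel is entire in $k$ and is bounded by $C|x|^{-2}$ when $k$ and $x$ stay bounded. It is thus weakly singular, which gives the first assertion. The second follows from $K_0p=M(G_0*p)$ and the formula for $\Pi p$.
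\end{proof}

The last two lemmas use a standard fact, obtained by writing a curl free field in the ball as a gradient and extending its mean-zero potential:
\begin{equation}\label{extend}
\mbox{a curl free $u\in L^2(B)$ agrees in $B$ with some $\zeta\in\nabla H^1(\R^3)$ such that $\|\zeta\|\le C\|u\|_B$.}
\end{equation}

\begin{lemma}\label{lem-gap}
Let $Z$ be the closure of $\Pi X$ in $L^2(\R^3)$. Then $\|z\|\le C\|z\|_B$ for all $z\in Z$.
\end{lemma}

\begin{proof}
It is enough to consider $z=\Pi p$ with $p\in X$. Let $\zeta$ be given by \eqref{extend} for $u=z|_B$. As $p$ vanishes outside $B$ and $\Pi\zeta=\zeta$,
\[
\|z\|^2=\langle p,z\rangle=\langle p,\zeta\rangle=\langle z,\zeta\rangle\le C\|z\|\,\|z\|_B.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-Green}
Let $v,q\in L^2(\R^3)$ and $u\in X$. If $Mv\in X$, $\dive q=0$ in $\R^3$, and $Mu=q$ in $B$, then
\[
\langle q,v\rangle=\langle u,Mv\rangle .
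\]
\end{lemma}

\begin{proof}
Let $\dot H^1\subset L^6(\R^3)$ be the completion of $C_c^\infty(\R^3)$ for the norm $\|\nabla\cdot\|$. The field $Y=M(-\Delta)^{-1}q$, defined by the Fourier transform, lies in $\dot H^1$, and $MY=q$ by \eqref{M2}. The identity $\langle MY,v\rangle=\langle Y,Mv\rangle$ holds for test fields $Y$, hence on $\dot H^1$ because $Mv\in X$. Finally, $Y-u$ is curl free in $B$ and $Mv\in X$ is divergence free in $\R^3$, so $\langle Y-u,Mv\rangle=0$ by \eqref{extend}.
\end{proof}

\section{Proofs of the main results}\label{sec-proof}

The first subsection contains all the analysis and treats the three regimes together. The other two specialize it.

\subsection{Four lemmas}

We begin by continuing the solution operator of \eqref{main} to complex $k$.

\begin{lemma}\label{lem-mero}
There are $\delta>0$ and a meromorphic family of operators $S_k:X\to L^2_{\loc}(\R^3)$ in the half-plane $\operatorname{Re}k>-\delta$, with no pole in $(0,\infty)$, such that $v=S_kg$ satisfies
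\begin{equation}\label{LS}
v=R_kp,\qquad p=Q_kv+g\in X,
\end{equation}
whenever $k\ne0$ is not a pole. In particular $v$ solves \eqref{main}, and for $k>0$ it is the radiating solution.
\end{lemma}

Meromorphy is understood in the operator norm from $X$ to $L^2(B_R)$, for every $R$. The proof bounds the order of each pole independently of $R$.

\begin{proof}
Consider the following system for $(z,y)\in Z\times X$:
\begin{equation}\label{system}
kz+\Pi p=0,\qquad y-\chi K_kp=0,\qquad\mbox{where }p=Q_k(z+y)+g.
\end{equation}
If $k\ne0$ and $(z,y)$ is a solution, then $v:=z+K_kp$ equals $R_kp$ by Lemma~\ref{lem-split}, and $v=z+y$ in $B$. So \eqref{LS} holds.

System \eqref{system} has the form $(D_k-C_k)(z,y)=(-\Pi g,\chi K_kg)$, with
\[
D_k(z,y)=\big(kz+\Pi Q_k(z+y),\ y\big),\qquad C_k(z,y)=\big(0,\ \chi K_kQ_k(z+y)\big).
\]
Both families are entire, and $C_k$ is compact. By Lemma~\ref{lem-gap} there is $\delta>0$ with $\omega\langle Az,z\rangle\ge\delta\|z\|^2$ on $Z$. Hence, for $z\in Z$,
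\[
\operatorname{Re}\langle kz+\Pi Q_kz,z\rangle=\omega\langle Az,z\rangle+(\operatorname{Re}k)\|z\|_{B^c}^2\ge\big(\delta+\min\{\operatorname{Re}k,0\}\big)\|z\|^2 .
\]
By the Lax--Milgram theorem, the triangular operator $D_k$ is invertible for $\operatorname{Re}k>-\delta$.

If $k>0$ and $(z,y)$ solves \eqref{system} with $g=0$, then $v=0$ by Lemma~\ref{lem-unique}. Thus $p=0$, and so $z=y=0$. Lemma~\ref{lem-AF}, applied to $D_k^{-1}C_k$, now shows that $(D_k-C_k)^{-1}$ is meromorphic for $\operatorname{Re}k>-\delta$ with no pole in $(0,\infty)$. We set $S_kg=z+K_kp$.
\end{proof}

Let $S_k=\sum_jk^jL_j$ be the Laurent expansion at $0$, and write $v_j=L_jg$. Equating powers of $k$ in \eqref{main} gives
\begin{equation}\label{coef}
Mv_j=\omega Av_j+(1-\chi)v_{j-1}+\begin{cases}g&\mbox{if }j=0,\\0&\mbox{otherwise,}\end{cases}\qquad\mbox{in }\R^3.
\end{equation}
The next lemma is the heart of the paper.

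\begin{lemma}\label{lem-pole}
Let $g\in X$. Then $v_j=0$ for $j\le-2$. Moreover:
\begin{enumerate}
\item[i)] if $Pg=0$, then $v_{-1}=0$ and $v_0=O(|x|^{-2})$ at infinity;
\item[ii)] if $Pg\ne0$, then $\chi v_{-1}$ is a non-zero element of $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $S_kg$ has a pole of order $m\ge1$ at $0$. By \eqref{coef}, its leading coefficient $v_{-m}\ne0$ satisfies $Mv_{-m}=\omega Av_{-m}$ in $\R^3$. Hence $\chi v_{-m}\in\cN$ by \eqref{N}, and $\|v_{-m}\|_{B^c}>0$ by Lemma~\ref{lem-unique}.

Take $k=it$ with $t>0$ small. By \eqref{LS}, $v=S_{it}g$ decays exponentially. So $v$ and $Mv$ belong to $L^2(\R^3)$, and $\langle Mv,v\rangle$ is real. Pairing \eqref{main} with $v$ and taking imaginary parts, we find
\[
t\,\|v\|_{B^c}^2=-\operatorname{Im}\langle g,v\rangle,\qquad\mbox{whence}\qquad
\|t^mv\|_{B^c}^2\le t^{m-1}\,|\langle g,t^mv\rangle| .
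\]
As $t\to0$, $t^mv\to i^{-m}v_{-m}$ in $L^2_{\loc}$. Therefore
\[
0<\|v_{-m}\|_{B^c}^2\le\lim_{t\to0}t^{m-1}\,|\langle g,v_{-m}\rangle| .
\]
This forces $m=1$ and $\langle g,v_{-1}\rangle\ne0$. Consequently $\chi v_{-1}\ne0$ and $Pg\ne0$.

Suppose next that $S_kg$ is holomorphic at $0$. Then so is $p(k)=Q_kS_kg+g\in X$, and \eqref{LS} with Lemma~\ref{lem-split} gives
\[
v_0=-\Pi p'(0)+K_0p(0)=O(|x|^{-2}).
\]
In particular $v_0\in L^2(\R^3)$, and $Mv_0=\omega Av_0+g\in X$ by \eqref{coef}. For $V\in\cN$, Lemma~\ref{lem-Green} with $v=v_0$, $u=V$, and $q=\omega AV$ yields
\[
\langle\omega AV,v_0\rangle=\langle V,\omega Av_0+g\rangle ,
\]
that is, $\langle V,g\rangle=0$. So $Pg=0$. These two cases are exhaustive, and the lemma follows.
\end{proof}

Thus $S_k$ has at most a simple pole at $0$, and no pole in $(0,\omega/2]$. Together with i), this gives
\begin{equation}\label{expansion}
L_{-1}=L_{-1}P,\qquad\big\|S_kg-k^{-1}L_{-1}g-L_0g\big\|_{B_2}\le Ck\|g\|\quad\mbox{for }0<k\le\omega/2.
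\end{equation}
We next recognize the interior limit among the Laurent coefficients.

\begin{lemma}\label{lem-limit}
Assume that $Pf=0$. The problem in Definition~\ref{def-Cl} has a unique solution, and $Cl(0,J_{\inte})=L_0f$ in $B$.
\end{lemma}

\begin{proof}
Take $g=f$. By Lemma~\ref{lem-pole} and \eqref{coef}, $v_0=O(|x|^{-2})$ and
\begin{equation}\label{v01}
Mv_0=\omega Av_0+f,\qquad Mv_1=\omega Av_1+(1-\chi)v_0\qquad\mbox{in }\R^3.
\end{equation}
The first equation contains \eqref{sys-0}. It also shows that the divergence free field $Mv_0$ vanishes in $B^c$, so that its normal trace on $\partial B$ is zero. This proves existence in case a), where uniqueness is the assumption $\cN=\{0\}$.

In case b), take the divergence of the second equation in \eqref{v01}. It gives $\dive v_0=0$ in $B^c$ and $\omega Av_1\cdot\nu|_{\inte}=v_0\cdot\nu|_{\ext}$ on $\partial B$. Hence
\[
(E_0,H_0)=v_0,\qquad(E^\perp,H^\perp)=(I-P)(\omega\chi v_1)
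\]
is a solution. Let $(v,v^\perp)$ be the difference of two solutions. Then $v\in L^2(\R^3)$ and $Mv=\omega Av$ in $\R^3$. The field $q=Av^\perp+(1-\chi)v$ is divergence free in $B$ and in $B^c$, and its normal traces match, so $\dive q=0$ in $\R^3$. Lemma~\ref{lem-Green} with $u=v^\perp/\omega$ gives
\[
\langle Av^\perp,v\rangle+\|v\|_{B^c}^2=\langle v^\perp,Av\rangle .
\]
Thus $v=0$ in $B^c$, and $v=0$ by Lemma~\ref{lem-unique}. Then $v^\perp\in\cN\cap\cN^\perp=\{0\}$.
\end{proof}

It remains to return to the cloak.

\begin{lemma}\label{lem-cloak}
For $0<\rho<1/2$ and $K\subset\subset B^c$,
\begin{equation}\label{outside}
\|\cU_\rho-U\|_{H(\curl,K)}\le C\big(\rho^3\|J_{\ext}\|+\rho^2\|f\|+\rho\|Pf\|\big)
\end{equation}
and
\begin{equation}\label{inside}
\big\|U_c-(\omega\rho)^{-1}L_{-1}f-L_0f\big\|_{H(\curl,B)}\le C\rho\big(\|J_{\ext}\|+\|f\|\big),
\end{equation}
where $C$ depends only on $R_0,\omega,K,\eps,\mu$.
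\end{lemma}

\begin{proof}
{\it Step 1: rescaling.} We use the transformation rule $\nabla\times(T*E)=\big(DT\,(\nabla\times E)/\det DT\big)\circ T^{-1}$ for bi-Lipschitz maps $T$, see \cite[Section 3.9]{Monk}. It shows that $\cU_\rho$ lies in $[H_{\loc}(\curl,\R^3)]^2$ and solves the same equations as $U$ outside $B_\rho$. Also $\rho\,\cU_\rho(\rho\,\cdot)=U_c$ in $B$, by the definition of $F_\rho$. Put
\[
k=\omega\rho,\qquad w=\rho\,U(\rho\,\cdot),\qquad v=\rho\,(\cU_\rho-U)(\rho\,\cdot).
\]
Then $v$ is radiating and $Mv=kv$ in $B^c$. In $B$ we have $v=U_c-w$, $MU_c=\omega AU_c+f$, and $Mw=kw$. So $v$ solves \eqref{main} with $g=f+Q_kw$, and
\[
v=S_kf+S_kQ_kw .
\]

{\it Step 2: the interior field.} Since $U=R_\omega(iJ_{\ext},0)$ and $J_{\ext}=0$ in $B_2$, we have $\|U\|_{C^1(\bar B_{1/2})}\le C\|J_{\ext}\|$. Hence
\begin{equation}\label{w}
\|w\|_B\le C\rho\|J_{\ext}\|,\qquad\|Q_kw-\omega\rho\,AU(0)\|\le C\rho^2\|J_{\ext}\|.
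\end{equation}
For $V\in\cN$, the field $AV$ is divergence free with compact support, so its integral is zero. This means that $P\big(AU(0)\big)=0$, and therefore $\|PQ_kw\|\le C\rho^2\|J_{\ext}\|$. By \eqref{expansion}, $\|S_kQ_kw\|_{B_2}\le C\rho\|J_{\ext}\|$, and
\begin{equation}\label{v}
\big\|v-k^{-1}L_{-1}f-L_0f\big\|_{B_2}\le C\rho\big(\|J_{\ext}\|+\|f\|\big).
\end{equation}
Since $U_c=v+w$ in $B$, this bounds the field $r=U_c-k^{-1}L_{-1}f-L_0f$ in $L^2(B)$. By \eqref{coef}, $Mr=\omega Ar$ in $B$, and \eqref{inside} follows.

{\it Step 3: the exterior field.} Let $p=Q_kv+g$ as in \eqref{LS}. By \eqref{expansion}, \eqref{w}, and \eqref{v},
\begin{equation}\label{p}
\|v\|_{B_2}+\|p\|\le C\big(\rho\|J_{\ext}\|+\|f\|+\rho^{-1}\|Pf\|\big).
\end{equation}
Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ in $B$. Testing the divergence free field $p+kv=Mv$ against $\nabla(\eta x_j)$, $j=1,2,3$, we obtain
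\begin{equation}\label{moment}
\Big|\int_Bp\,dy\Big|\le C\rho\,\|v\|_{B_2}.
\end{equation}
For $x\in K$, \eqref{LS} and \eqref{scale} give
\[
(\cU_\rho-U)(x)=\rho^{-1}v(x/\rho)=\rho\int_B\Gamma_\omega(x-\rho y)\,p(y)\,dy .
\]
Here $|x|>1$ and $|\rho y|<1/2$, so $|\Gamma_\omega(x-\rho y)-\Gamma_\omega(x)|\le C\rho$. With \eqref{moment}, this yields
\[
|(\cU_\rho-U)(x)|\le C\rho^2\big(\|v\|_{B_2}+\|p\|\big)\quad\mbox{for }x\in K.
\]
Estimate \eqref{outside} follows from \eqref{p}, because $M(\cU_\rho-U)=\omega(\cU_\rho-U)$ in $B^c$.
\end{proof}

\subsection{The non-resonant case - Proof of Theorem~\ref{thm1}}

Here $P=0$, so \eqref{outside} is \eqref{est-1}. By Lemmas~\ref{lem-pole} and \ref{lem-limit}, $L_{-1}f=0$ and $L_0f=Cl(0,J_{\inte})$ in $B$. Hence \eqref{inside} gives \eqref{conv}. \qed

\subsection{The resonant case - Proofs of Theorems~\ref{thm2} and \ref{thm3}}

The preceding argument used only that $Pf=0$. It therefore proves Theorem~\ref{thm2} as well.

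For Theorem~\ref{thm3}, estimate \eqref{est-3} follows from \eqref{outside} and $\|Pf\|\le\|f\|$. By \eqref{inside},
\[
\lim_{\rho\to0}\rho\,(E_c,H_c)=\omega^{-1}L_{-1}f\quad\mbox{in }[H(\curl,B)]^2 .
\]
Since $Pf\ne0$, this limit is a non-zero element of $\cN$ by ii) of Lemma~\ref{lem-pole}. This proves \eqref{blow}. \qed

\end{document}
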